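\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SLpm}{\operatorname{SL}_{\pm}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Realizing every generalized cusp]{A hyperbolic 3-manifold that realizes every generalized cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a 1-cusped hyperbolic 3-manifold $M$ such that every 3-dimensional generalized torus cusp, of any type and any shape, is the end of a convex projective structure on $M$. A similar result holds for any number of independently prescribed ends. The method closes up an arbitrary strictly convex boundary with projective reflections and does not perturb the holonomy. It also shows that every compact properly convex 3-manifold with strictly convex boundary embeds, after a collar is removed, in a closed one, and that for each genus a single closed hyperbolic 3-manifold carries every convex projective surface as a totally geodesic surface.
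\end{abstract}

\maketitle

Manifolds in this paper need not be orientable. Call a convex subset of the projective sphere $\Sp^3$ \emph{properly convex} if its closure lies in an affine patch. A \emph{properly convex 3-manifold} is a quotient $C/\Gamma$, where $C\subset\Sp^3$ is a properly convex 3-dimensional submanifold, possibly with boundary, and $\Gamma\subset\SLpm(4,\R)$ acts freely and properly on $C$. A \emph{convex projective structure} on $M$ is a diffeomorphism from $M$ to such a quotient. Complete hyperbolic structures are the basic examples.

The role played by cusps in hyperbolic geometry is played here by the \emph{generalized cusps} of Cooper--Long--Tillmann \cite{CLT}, which were classified by Ballas--Cooper--Leitner \cite{BCL}. In dimension 3 they fall into types 0, 1, 2 and 3, ranging from unipotent to diagonalizable holonomy. The type is a very coarse invariant: generalized cusps with torus cross section form a 6-dimensional moduli space \cite{BCL2}, in which the hyperbolic cusp shapes are a surface. The classification raises a realization problem. \emph{Which generalized cusps are ends of convex projective 3-manifolds of finite type?}

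Earlier work has concentrated on the type. A hyperbolic 3-manifold that is infinitesimally projectively rigid rel.\ boundary can be deformed so that its ends have type 3, by Ballas--Danciger--Lee \cite{BDL}, and so that they have type 1 or 2, by Ballas \cite{Bal}. It follows from these papers that each type occurs on some 1-cusped manifold. Bending gives further examples \cite{BM}, and Bobb \cite{Bobb} used it to realize every non-diagonalizable cusp Lie group in every dimension, though not every lattice in that group. Blayac--Viaggi \cite{BV} realize an explicit 3-parameter family of type 3 cusps. In hyperbolic geometry, the cusp shapes that occur are countable and dense \cite{Nim}.

Our main result is that all generalized torus cusps occur, and that one manifold is enough.

\begin{theorem}\label{main}
There is a 1-cusped finite volume hyperbolic 3-manifold $M_1$ such that every 3-dimensional generalized torus cusp is the end of some convex projective structure on $M_1$.

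More generally, for each $k\geq1$ there is a finite volume hyperbolic 3-manifold $M_k$ with exactly $k$ cusps such that, for any generalized torus cusps $C_1,\dots,C_k$, there is a convex projective structure on $M_k$ whose $i$th end is $C_i$.
\end{theorem}

In particular, every similarity class of Euclidean tori is the shape of a type 0 cusp on $M_1$. The manifold $M_1$ is non-orientable, and this cannot be avoided: almost no type 3 cusp is the only end of an orientable manifold (Proposition \ref{obstruction}). The orientation cover of $M_1$ is an orientable manifold with two cusps that realizes every generalized torus cusp.

Theorem \ref{main} comes from a way of closing up a convex boundary which makes no demand on the holonomy. In general it gives the following. We say that $C/\Gamma$ has \emph{strictly convex boundary} if $\partial C=C\setminus\intr C$ contains no line segment, and that it has \emph{finite type} if it is the union of a compact set and finitely many (possibly no) generalized cusps.

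\begin{theorem}\label{embed}
Let $Y$ be a properly convex 3-manifold of finite type whose boundary is non-empty, compact and strictly convex, and let $U$ be a neighborhood of $\partial Y$. Then $Y\setminus U$ embeds projectively in a properly convex 3-manifold $X$ without boundary, whose holonomy group contains that of $Y$, so that the following hold.
\begin{enumerate}
\item $X$ has finite type, and each of its ends is a copy of an end of $Y$. In particular $X$ is closed if $Y$ is compact. If $Y$ is orientable then so is $X$.
\item If $Y$ is compact and $\pi_1Y$ contains no $\Z^2$, then $X$ is covered by a strictly convex domain and is diffeomorphic to a closed hyperbolic manifold.
\item If $Y$ is compact, then every representation of $\pi_1Y$ close enough to its holonomy extends to the holonomy of a convex projective structure on $X$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cc}
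Every torsion-free subgroup of $\PGL(4,\R)$ that is convex cocompact in the sense of Danciger--Gu\'eritaud--Kassel \cite{DGK} lies in the holonomy group of a closed properly convex 3-manifold.
\end{corollary}

The closest earlier result is a theorem of Brooks \cite{Bro}: a convex cocompact Kleinian group lies in a cocompact lattice \emph{after a small deformation}. There the deformation is necessary, since there are only countably many lattices up to conjugacy. Corollary \ref{cc} needs none, and it applies to groups that are far from Kleinian. There is a similar contrast for surfaces. The hyperbolic surfaces that are totally geodesic in closed hyperbolic 3-manifolds form a countable dense set \cite{FS}, whereas we prove:

\begin{theorem}\label{surfaces}
For each $g\geq2$ there is a closed orientable hyperbolic 3-manifold $N_g$ such that every closed orientable properly convex surface of genus $g$ is an embedded totally geodesic surface in some convex projective structure on $N_g$.
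\end{theorem}

The proofs use reflection groups. As in Brooks' work and in Davis' reflection trick \cite{Dav}, we make the boundary polyhedral and turn its facets into mirrors. A projective reflection is determined by a plane together with a point, which we call its apex. The new step is to place each apex very close to its facet. After the vertices and edges of an \emph{arbitrary} simple convex polyhedron are cut off, the Coxeter conditions then decouple into linear equations and one scalar equation for each edge, and the latter is solved by the intermediate value theorem. Solving for reflections one facet at a time goes back to Choi \cite{Choi}, and our final truncation is the one used by Benoist \cite{Ben4} and Marquis \cite{Mar}. The resulting group depends only on the combinatorics of the polyhedron, which is why a single manifold suffices.

The method is specific to dimension 3. We do not show that the structures in Theorem \ref{main} can be joined to the hyperbolic structure by a path, nor do we remove the rigidity hypothesis from \cite{Bal,BDL} for a manifold given in advance.

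\subsection*{Organization of the paper}
Section \ref{background} collects background on generalized cusps, polyhedra and reflection groups. Section \ref{mirrors} constructs the mirrors and is the core of the paper. Section \ref{reflection} shows that they generate a properly convex orbifold and describes its manifold covers. Section \ref{tori} shows that no new tori are created. Section \ref{applications} proves the results above.

\section{Properly convex geometry}\label{background}

We regard $\Sp^3$ as the set of rays in $\R^4$ and do not distinguish a subset of $\Sp^3$ from the cone over it. Half-spaces are written $\{\ell\geq0\}$, with $\ell$ a linear functional. Linear maps are rescaled to lie in $\SLpm(4,\R)$.

\subsection{Generalized cusps}\label{cusps}
A \emph{generalized cusp} is a properly convex manifold diffeomorphic to $E\times[0,\infty)$, with $E$ closed, that has strictly convex boundary and virtually abelian fundamental group. It is a \emph{torus cusp} if $E$ is a torus. Two generalized cusps are \emph{equivalent} if they deformation retract to projectively isomorphic generalized cusps. We say that an end \emph{is} $C$ if it has a neighborhood that is a generalized cusp equivalent to $C$.

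Consider the following functions on an affine patch $\R^3$, where the $\psi_a$ are positive constants:
\[
\begin{array}{ll}
\text{type 0:} & z_3-\tfrac12(z_1^2+z_2^2),\\[2pt]
\text{type 1:} & z_3+\psi_1\log z_1-\tfrac12z_2^2,\\[2pt]
\text{type 2:} & z_3+\psi_1\log z_1+\psi_2\log z_2,\\[2pt]
\text{type 3:} & \psi_1\log z_1+\psi_2\log z_2+\psi_3\log z_3.
\end{array}
\]
Let $O\subset\R^3$ be the open convex set on which the function is defined, and let $B\subset O$ be the set where it is non-negative. Then $B$ is closed in $\R^3$ and properly convex, with strictly convex boundary. A group $T\cong\R^2$ of affine maps, the \emph{translation group}, acts simply transitively on each level set. By \cite{BCL}, every 3-dimensional torus cusp is equivalent to $B/\Lambda$ for one of these models and some lattice $\Lambda\subset T$.

Let $\Phi_s$ be translation by $s$ in the $z_3$ direction for types 0, 1 and 2, and multiplication by $e^s$ for type 3. This flow commutes with $T$. For $o\in\partial B$, the map $(g,s)\mapsto\Phi_s(go)$ is a homeomorphism $T\times\R\to O$ that carries $\{s\geq0\}$ to $B$.

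\subsection{Polyhedra}\label{polyhedra}
Our polyhedra usually have infinitely many facets, and they need not be closed in $\Sp^3$.

\begin{definition}
A \emph{polyhedron} is a properly convex set $P\subset\Sp^3$ with non-empty interior such that
\begin{itemize}
\item near each of its points, $P$ agrees with a finite intersection of closed half-spaces;
\item $P$ has at least one facet, and every facet is compact.
\end{itemize}
Here a \emph{facet} is a 2-dimensional intersection of $P$ with a supporting plane. A \emph{polyhedral pair} $(P,\Gamma)$ consists of a polyhedron and a group $\Gamma\subset\SLpm(4,\R)$ acting freely and properly on it with finitely many orbits of facets.
\end{definition}

The facets are convex polygons, and they form a locally finite cover of $\partial P=P\setminus\intr P$. Two facets are \emph{adjacent} if they share an edge. We call $P$ \emph{simple} if each vertex lies in exactly three facets. The \emph{combinatorial type} of $(P,\Gamma)$ is the set of vertices, edges and facets with its incidence relation and its $\Gamma$-action, up to isomorphism. Since $\Gamma$ acts freely on a convex set it is torsion-free, so it acts freely on vertices, edges and facets. Hence a choice made for one face in each orbit extends equivariantly, and \emph{all choices below are made in this way}.

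We will repeatedly cut off small caps. Let $C$ be a convex submanifold of $\Sp^3$, let $\ell\geq0$ on $C$, and suppose that $K=C\cap\{\ell=0\}$ is compact. If $\ell'$ is close to $\ell$ and negative somewhere on $K$, then the \emph{cap} $C\cap\{\ell'\leq0\}$ lies in any prescribed compact neighborhood of $K$. Indeed, the cap is connected and $\ell'>0$ on the frontier of the neighborhood. For a polyhedral pair, the translates of small enough caps are locally finite, and they are disjoint if the faces being cut off are disjoint.

Cutting off a vertex in this way is called \emph{truncating} it, and cutting off an edge is called \emph{beveling} it. Truncating all vertices makes any polyhedron simple. Moving all facet planes of a simple polyhedral pair slightly inward does not change its combinatorial type.

\subsection{Reflection groups}
Suppose that each index $i$ comes with a functional $\ell_i$ and a vector $x_i$, its \emph{apex}. Throughout the paper we write
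\[
b_{ij}=\ell_i(x_j),\qquad r_i(v)=v+\ell_i(v)x_i,
\]
and we require $b_{ii}=-2$, so that $r_i$ is a reflection in the plane $\{\ell_i=0\}$. In these terms Vinberg's theorem reads as follows.

\begin{theorem}[\cite{Vin}]\label{vinberg}
Let $S$ be a finite set of indices. Suppose that the cone $K_S=\{\ell_i\geq0\text{ for all }i\in S\}$ has non-empty interior and that the $\ell_i$ define its distinct facets. Suppose that for $i\neq j$ we have $b_{ij}\geq0$ and one of the following holds:
\begin{itemize}
\item $b_{ij}=b_{ji}=0$, in which case put $m_{ij}=2$;
\item $b_{ij}b_{ji}=4\cos^2(\pi/m_{ij})$ for an integer $m_{ij}\geq3$;
\item $b_{ij}b_{ji}\geq4$, in which case put $m_{ij}=\infty$.
\end{itemize}
Then the $r_i$ generate a Coxeter group $W_S$ with exponents $m_{ij}$, and:
\begin{enumerate}
\item $W_SK_S$ is convex, and it equals $\R^4$ if $W_S$ is finite;
\item each orbit in $W_SK_S$ meets $K_S$ exactly once, and the stabilizer of $v\in K_S$ is generated by the $r_i$ with $\ell_i(v)=0$;
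\item $\ell_i\geq0$ on $wK_S$ whenever $r_iw$ is longer than $w$.
\end{enumerate}
\end{theorem}

The next lemma also goes back to Vinberg. We prove it because our polyhedra have infinitely many facets.

\begin{lemma}\label{allpairs}
Let $P$ be a simple polyhedron whose facets are given by $\ell_i\geq0$ and have apexes $x_i$. If $b_{ij}\geq0$ for all adjacent $i,j$, then $b_{ik}\geq0$ for all $i\neq k$. Moreover $b_{ik}b_{ki}\geq4$ when $i$ and $k$ are distinct and not adjacent.
\end{lemma}

\begin{proof}
The facet $k$ is cut out of the plane $\{\ell_k=0\}$ by the inequalities $\ell_j\geq0$ with $j$ adjacent to $k$. Since $\ell_i\geq0$ on this facet, Farkas' lemma gives
\[
\ell_i=\sum_j\lambda_j\ell_j+\mu\ell_k,\qquad\lambda_j\geq0.
\]
Evaluating at a point of facet $i$ that is not in facet $k$ shows that $\mu\leq0$. Hence $b_{ik}=\sum\lambda_jb_{jk}-2\mu\geq0$.

Now let $i$ and $k$ be non-adjacent, and hence disjoint, and suppose that $b_{ik}b_{ki}<4$. Pick $v$ in the relative interior of facet $k$ and put
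\[
v'=v+\frac{\ell_i(v)}{4-b_{ik}b_{ki}}\,(2x_i+b_{ki}x_k).
\]
Then $\ell_i(v')=\ell_k(v')=0$, and $\ell_j(v')\geq\ell_j(v)>0$ for each $j$ adjacent to $k$. So $v'$ lies in facet $k$, and therefore also in facet $i$. This is a contradiction.
\end{proof}

\section{The mirrors}\label{mirrors}

Fix $c=4\cos^2(\pi/5)$, so that $2<c<3$. Let $(P_0,\Gamma)$ be a simple polyhedral pair. We will modify it in three steps: truncate all vertices, bevel all the original edges, and again truncate all vertices. The result has four kinds of facets:
\begin{itemize}
\item an \emph{$F$-facet} for each facet of $P_0$;
\item a \emph{$V$-facet} for each vertex of $P_0$;
\item an \emph{$E$-facet} for each edge of $P_0$;
\item a \emph{corner triangle} for each incident triple consisting of a facet, a vertex and an edge of $P_0$.
\end{itemize}
Facets of the same kind are never adjacent. Each vertex lies in one corner triangle and two other facets. The goal of this section is the following theorem.

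\begin{theorem}\label{mirrorthm}
Let $(P_0,\Gamma)$ be a simple polyhedral pair, let $\Omega_0=\intr P_0$, and let $N$ be a $\Gamma$-invariant neighborhood of $\partial P_0$. There are a simple polyhedral pair $(P,\Gamma)$ of the combinatorial type just described, and equivariant functionals $\ell_i$ and apexes $x_i$ for its facets, such that:
\begin{enumerate}
\item $P=\Omega_0\cap\bigcap_i\{\ell_i\geq0\}$ and $P_0\setminus N\subset\intr P$;
\item $x_i\in\Omega_0$ for every $i$;
\item if $i$ and $j$ are adjacent and one is a corner triangle, then $b_{ij}=b_{ji}=0$;
\item if $i$ and $j$ are adjacent and neither is a corner triangle, then $b_{ij}>0$ and $b_{ij}b_{ji}=c$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. Every cap that we remove can be taken to lie in $N$, and every new facet lies in $\Omega_0$, so (1) will hold by construction.

\subsection{The $F$-facets and $V$-facets}\label{FV}
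Move the facet planes of $P_0$ slightly inward, to obtain a polyhedron $P_0'\subset\Omega_0$ of the same type with functionals $\ell_F$. Then truncate the vertices of $P_0'$ by functionals $\ell_V$, and call the result $P_1$. These planes are now fixed. Everything else depends on a small parameter $\eta>0$. Since there are finitely many orbits of faces, one value of $\eta$ will serve for all of them.

For each facet $F$ of $P_1$ that comes from $P_0'$, choose a vector $p_F$ in its relative interior and a vector $n_F$ with $\ell_F(n_F)=-1$. Put
\[
x_F=\frac2\eta\,(p_F+\eta n_F).
\]
Then $\ell_F(x_F)=-2$, and $x_F\in\Omega_0$ for small $\eta$. For each facet $j$ of $P_1$ adjacent to $F$ we have
\begin{equation}\label{big}
\ell_j(x_F)=\frac2\eta\big(\ell_j(p_F)+O(\eta)\big),\qquad \ell_j(p_F)>0.
\end{equation}

Next, let $V$ be the facet that cuts off a vertex $p_V$ of $P_0'$, scaled so that $\ell_V(p_V)=-2$. The functional $\ell_V$ and the three $\ell_F$ that vanish at $p_V$ form a basis. Define $x_V$ by
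\begin{equation}\label{xV}
\ell_V(x_V)=-2,\qquad \ell_F(x_V)=\frac{c}{\ell_V(x_F)}\quad\text{for these three }F.
\end{equation}
Thus (4) holds for the pairs $F,V$. By \eqref{big}, the numbers $\ell_F(x_V)$ are positive and $O(\eta)$. Hence $x_V\to p_V$ as $\eta\to0$, and $x_V\in\Omega_0$ for small $\eta$.

\subsection{The $E$-facets}\label{E}
Let $e$ be an edge of $P_1$ between facets $F$ and $F'$, with endpoints on $V$ and $V'$. The functionals $\ell_F,\ell_{F'},\ell_V,\ell_{V'}$ form a basis. Near $e$, the polyhedron $P_1$ agrees with the tetrahedron $\sigma$ on which all four are non-negative. The edge $e$ lies inside the segment from $p_V$ to $p_{V'}$. Choose
\[
h=\beta\ell_V+\beta'\ell_{V'}\qquad\text{with}\qquad h(p_V)=h(p_{V'})=1.
\]
Since $h$ is positive at both endpoints of $e$, we have $\beta,\beta'>0$. We look for a bevel of the form
\[
\ell_s=\ell_F+\ell_{F'}-sh,\qquad s>0.
\]

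\begin{lemma}\label{bevel}
For small $\eta$ there are $s>0$, with $s=O(\eta)$, and a vector $x_E$ such that $\ell_s(x_E)=-2$ and
\[
\ell_s(x_j)>0,\qquad \ell_j(x_E)\,\ell_s(x_j)=c\qquad\text{for }j\in\{F,F',V,V'\}.
\]
\end{lemma}

\begin{proof}
We have $\ell_s(x_V)=(\ell_F+\ell_{F'})(x_V)-s\,h(x_V)$. The first term is positive and $O(\eta)$, and $h(x_V)\to1$. The same is true for $V'$. So there is a first $s^*>0$ at which $\ell_s(x_V)$ or $\ell_s(x_{V'})$ vanishes, and $s^*=O(\eta)$. For $0\leq s\leq s^*$,
\[
\ell_s(x_F)=\frac2\eta\big(\ell_{F'}(p_F)+O(\eta)\big)>0,
\]
and similarly for $F'$.

For $s\in[0,s^*)$ we may therefore define a vector $x(s)$ by the four conditions $\ell_j(x(s))=c/\ell_s(x_j)$. It remains to solve $f(s)=-2$, where
\begin{equation}\label{scalar}
f(s)=\ell_s(x(s))=\frac{c}{\ell_s(x_F)}+\frac{c}{\ell_s(x_{F'})}-\frac{cs\beta}{\ell_s(x_V)}-\frac{cs\beta'}{\ell_s(x_{V'})}.
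\end{equation}
Now $f(0)>0$, while $f(s)\to-\infty$ as $s\to s^*$. So there is a solution, and we put $x_E=x(s)$.
\end{proof}

We note for later use that the solution is a simple root. The first two terms of \eqref{scalar} have derivative $O(\eta)$. On the other hand, the derivative of $s/\ell_s(x_V)$ is $\ell_0(x_V)/\ell_s(x_V)^2\geq1/\ell_0(x_V)$, which tends to infinity as $\eta\to0$, and likewise for $V'$. Hence $f'<0$ for small $\eta$.

Put $\ell_E=\ell_s$. The cap $\sigma\cap\{\ell_E\leq0\}$ shrinks to $e$ as $\eta\to0$. For small $\eta$ it therefore lies in $P_1$, and it contains $x_E$, so $x_E\in\Omega_0$. The edges $e$ are pairwise disjoint, and hence so are these caps. Removing them gives a simple polyhedron $P_2$ in which $E$ is a quadrilateral adjacent to $F,V,F',V'$. Each vertex of $P_2$ lies in one $F$-facet, one $V$-facet and one $E$-facet. By \eqref{xV} and Lemma \ref{bevel}, condition (4) holds for every pair of adjacent facets of $P_2$.

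\subsection{The corner triangles}\label{corners}
The three reflections at a vertex of $P_2$ generate an infinite group, so the vertex has to be removed. We cut it off with the plane spanned by the three apexes. The next lemma shows that these cuts do not interfere with each other.

\begin{lemma}\label{order}
Let $e$ be an edge of $P_2$ between facets $i$ and $j$, with endpoints on facets $k$ and $k'$. For $a\in\{k,k'\}$ there is a point $y_a$ in the interior of $e$ that lies in the span of $x_i,x_j,x_a$. Moreover $y_k$ lies strictly between $y_{k'}$ and the endpoint of $e$ on $k$.
\end{lemma}

\begin{proof}
Put
\[
L=\frac1{4-c}\begin{pmatrix}2&b_{ij}\\b_{ji}&2\end{pmatrix},\qquad
u_a=\begin{pmatrix}b_{ai}&b_{aj}\end{pmatrix},\qquad
w_a=\begin{pmatrix}b_{ia}\\b_{ja}\end{pmatrix}.
\]
Let $y_a=x_a+\alpha x_i+\alpha'x_j$, where $(\alpha,\alpha')^t=Lw_a$. Then $\ell_i(y_a)=\ell_j(y_a)=0$. For $a,a'\in\{k,k'\}$ we have
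\[
\ell_a(y_{a'})=b_{aa'}+d_{aa'},\qquad\text{where }d_{aa'}=u_aLw_{a'}>0.
\]
Since $d_{aa}\geq4c/(4-c)>2$, we get $0<\ell_a(y_a)<d_{aa}$. For $a\neq a'$, Lemma \ref{allpairs} gives $\ell_a(y_{a'})\geq d_{aa'}$. So $\ell_k$ and $\ell_{k'}$ are positive at both points, which therefore lie in the interior of $e$.

Let $p=b_{ki}b_{k'j}$ and $q=b_{kj}b_{k'i}$. Using (4) we find
\[
\det(d_{aa'})=(p-q)\cdot\frac1{4-c}\cdot\Big(\frac{c^2}p-\frac{c^2}q\Big)\leq0.
\]
Hence
\[
\ell_k(y_k)\,\ell_{k'}(y_{k'})<d_{kk}d_{k'k'}\leq d_{kk'}d_{k'k}\leq\ell_k(y_{k'})\,\ell_{k'}(y_k).
\]
This says that $\ell_k/\ell_{k'}$ is smaller at $y_k$ than at $y_{k'}$, as required.
\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{mirrorthm}]
Let $v$ be a vertex of $P_2$, lying in facets $i,j,k$. Lemma \ref{order} gives a point on each of the three edges at $v$ that lies in the span of $x_i,x_j,x_k$. These three points and $v$ form a basis, so there is a functional $\ell_t$ with
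\[
\ell_t(x_i)=\ell_t(x_j)=\ell_t(x_k)=0,\qquad\ell_t(v)=-2.
\]
Put $x_t=v$. Then $x_t\in\Omega_0$ and (3) holds.

The cap $P_2\cap\{\ell_t\leq0\}$ is the tetrahedron spanned by $v$ and the three points. By Lemma \ref{order} it contains none of the four vertices of the cap at any other vertex of $P_2$. So $\ell_t>0$ on all other caps, and the caps are pairwise disjoint. Three vertices of the cap lie in an $F$-facet. The fourth lies on an edge between a $V$-facet and an $E$-facet, and this edge shrinks to a point of the $F$-facet as $\eta\to0$. So for small $\eta$ the caps are locally finite and lie in $N$. Removing them gives $P$.
\end{proof}

\section{The reflection argument}\label{reflection}

Let $P$ be as in Theorem \ref{mirrorthm}. Let $W$ be the group generated by the reflections $r_i$, and let $G$ be the group generated by $W$ and $\Gamma$.

\subsection{Convexity}

\begin{proposition}\label{convex}
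The group $W$ is a Coxeter group. Its exponents are $2$ for the pairs in Theorem \ref{mirrorthm}(3), $5$ for the pairs in Theorem \ref{mirrorthm}(4), and $\infty$ for non-adjacent pairs. The set $\Omega=WP$ is open and properly convex, and $G=W\rtimes\Gamma$ acts properly on it with quotient $P/\Gamma$. The stabilizer in $G$ of a point of $P$ is generated by the reflections in the facets through it.
\end{proposition}

\begin{proof}
By Lemma \ref{allpairs}, Theorem \ref{vinberg} applies to every finite set $S$ of facets, and $P\subset K_S$. Each element of $W$ lies in some $W_S$. So $W$ has the stated presentation, each $W$-orbit in $\Omega$ meets $P$ once, and the stabilizers in $W$ are as stated.

By Theorem \ref{vinberg}(3), the formula for $r_i$, and induction on the length of $w$,
\begin{equation}\label{dominance}
wv\in v+\sum_{i\in S}\R_{\geq0}\,x_i\qquad\text{for all }v\in P,\ w\in W_S.
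\end{equation}
All apexes lie in $\Omega_0$, so $\Omega\subset\Omega_0$.

To prove convexity, let $z,z'$ be vectors in $\Omega$, and choose a finite $S$ with $z,z'\in W_SP$. By Theorem \ref{vinberg}(1) there is $w\in W_S$ with $w(z+z')\in K_S$. By \eqref{dominance},
\[
w(z+z')=v+\sum_{i\in S}\lambda_ix_i\qquad\text{with }v\in P,\ \lambda_i\geq0.
\]
This vector lies in $\Omega_0$. It satisfies $\ell_j\geq0$ for $j\in S$ by the choice of $w$, and for $j\notin S$ because $b_{ji}\geq0$. So it lies in $P$, and $z+z'\in\Omega$. Thus $\Omega$ is convex, and it is properly convex because it lies in $\Omega_0$.

The reflections in the facets through a point of $P$ generate a subgroup of $D_5\times\Z/2$, where $D_5$ is dihedral of order 10. By Theorem \ref{vinberg}(1), the translates of $P$ under this finite subgroup cover a neighborhood of the point. So $\Omega$ is open.

Finally, $\Gamma$ preserves $P$ and permutes the $r_i$, so $G=W\rtimes\Gamma$. An element of $G$ that sends an interior point of $P$ into $P$ lies in $\Gamma$. Hence $G$ is discrete, and so it acts properly on the properly convex open set $\Omega$. If $w\gamma$ fixes $v\in P$, then $v$ and $\gamma v$ are points of $P$ in one $W$-orbit, so $\gamma v=v$ and $\gamma=1$. This gives the claim about stabilizers.
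\end{proof}

In particular, the abstract group $G$ depends only on the combinatorial type of $(P_0,\Gamma)$.

\subsection{Manifold covers}
We need manifold covers of $\Omega/G$ whose ends we can count. We get them by coloring facets, in the spirit of \cite{KM}. Let $A=(\Z/10)^2$.

\begin{lemma}\label{color}
Let $\chi=(\chi_1,\chi_2)\colon\Gamma\to A$ be a homomorphism. There is an action of $G$ on the set $A$ in which each $\gamma\in\Gamma$ acts as translation by $\chi(\gamma)$, and in which the stabilizer of each point of $\Omega$ acts freely. It can be chosen to depend only on $\chi$ and the combinatorial type of $(P_0,\Gamma)$.
\end{lemma}

\begin{proof}
We give each facet $i$ other than a corner triangle an odd residue $\nu_i\in\Z/10$, so that $\nu_{\gamma i}=\nu_i+2\chi_1(\gamma)$ and adjacent facets get different residues. It is enough to treat one facet in each orbit. Color the $F$-facets arbitrarily. Each $V$-facet then has to avoid at most three values, and after that each $E$-facet has to avoid at most four. Five values are available.

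Let $r_i$ act by $(a_1,a_2)\mapsto(\nu_i-a_1,a_2)$, and let the reflection in each corner triangle act as translation by $(0,5)$. These maps are involutions, and the last commutes with the others. For adjacent $i,j$, the product $r_ir_j$ is translation by $(\nu_i-\nu_j,0)$, which has order 5. Conjugation by translation by $\chi(\gamma)$ carries the action of $r_i$ to that of $r_{\gamma i}$. So we have an action of $W\rtimes\Gamma$.

The group $D_5\times\Z/2$ at a vertex of $P$ acts faithfully. Its non-trivial elements act as non-trivial translations, or send $a_1$ to $\nu-a_1$ with $\nu$ odd. None of these maps has a fixed point. Every point stabilizer is conjugate into such a group.
\end{proof}

Let $H_\chi\subset G$ be the stabilizer of $0\in A$. By Lemma \ref{color} it acts freely on $\Omega$, so
\[
X_\chi=\Omega/H_\chi
\]
is a properly convex manifold without boundary. It is a finite orbifold cover of $P/\Gamma$, with fiber the orbit $G\cdot0\subset A$. Suppose that $P/\Gamma$ has an end which is a generalized cusp with group $\Lambda\subset\Gamma$. The ends of $X_\chi$ above it correspond to the $\Lambda$-orbits in $G\cdot0$, and each is the cover given by $\Lambda\cap\ker\chi$. We use two cases.
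\begin{itemize}
\item If $\chi$ is trivial, then $\Gamma\subset H_\chi$, the manifold $(\intr P)/\Gamma$ embeds in $X_\chi$, and every end of $X_\chi$ is a copy of an end of $P/\Gamma$.
\item If $\chi(\Lambda)=A$, then exactly one end of $X_\chi$ lies above the end with group $\Lambda$.
\end{itemize}

\section{Controlling the tori}\label{tori}

In this section we show that the reflections create no new tori, so that the manifolds $X_\chi$ are hyperbolic whenever $\Gamma$ allows it. The argument follows Moussong's approach to hyperbolicity of Coxeter groups; see \cite{Dav}.

\begin{proposition}\label{atoroidal}
Every subgroup of $G$ isomorphic to $\Z^2$ is conjugate into $\Gamma$.
\end{proposition}

Let $W'\subset W$ be generated by the reflections in the facets of $P_2$, that is, in all facets other than the corner triangles. Let $G'=W'\rtimes\Gamma$. For a corner triangle $t$, let $\Delta_t\subset W'$ be the $(5,5,5)$ triangle group generated by the reflections in its three neighbors.

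Let $\Sigma$ be the Davis complex of $W'$. No three generators of $W'$ span a finite group, so $\Sigma$ is the simply connected 2-complex with vertex set $W'$, an edge for each coset of $\langle r_i\rangle$, and a decagon for each coset of $\langle r_i,r_j\rangle$ with $i,j$ adjacent. Make each decagon a regular hyperbolic decagon with angles $2\pi/3$. The link of a vertex is the adjacency graph of the facets of $P_2$, which has girth 3. Hence $\Sigma$ is a complete CAT$(-1)$ space \cite[Chapter II.5]{BH}.

The group $G'$ acts on $\Sigma$ by cellular isometries. The stabilizer of the vertex $1$ is $\Gamma$, which acts freely on the link. So every point that is not a vertex has finite stabilizer. By a theorem of Bridson \cite{Bri}, the cellular isometries of a complex with finitely many shapes of cells are semisimple, and their translation lengths form a discrete set.

\begin{lemma}\label{stepone}
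Every subgroup $Z\cong\Z^2$ of $G'$ is conjugate into $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $Z$ contains a hyperbolic isometry of $\Sigma$. Its axis is unique, so $Z$ acts on the axis by translations. The kernel of this action is finite, hence trivial. Then $Z$ has arbitrarily small positive translation lengths, which is impossible.

So a non-trivial element of $Z$ is elliptic. It has infinite order, so its fixed set is connected and consists of vertices. It is therefore a single vertex, and this vertex is fixed by $Z$.
\end{proof}

\begin{lemma}\label{malnormal}
Let $t,t'$ be corner triangles, and let $g=w\gamma$ with $w\in W'$ and $\gamma\in\Gamma$. If $\Delta_t\cap g\Delta_{t'}g^{-1}$ contains an element of infinite order, then $\gamma t'=t$ and $w\in\Delta_t$.
\end{lemma}

\begin{proof}
Let $\Sigma_t\subset\Sigma$ be the Davis complex of $\Delta_t$. Its link at a vertex is a 3-cycle. A geodesic in the link of $\Sigma$ that leaves this cycle and returns to it has length at least $4\pi/3>\pi$. So $\Sigma_t$ is convex.

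An element of infinite order in $W'$ fixes no point of $\Sigma$, so it is hyperbolic, and its axis lies in every non-empty closed convex set that it preserves. Thus $\Sigma_t\cap w\Sigma_{\gamma t'}$ contains a line, and the cosets $\Delta_t$ and $w\Delta_{\gamma t'}$ have infinite intersection. This intersection is a coset of $\Delta_t\cap\Delta_{\gamma t'}$, which is generated by the reflections common to the two triples. That group is finite unless $\gamma t'=t$. In that case the two cosets coincide.
\end{proof}

\begin{proof}[Proof of Proposition \ref{atoroidal}]
The presentation of $G$ shows that it is obtained from $G'$ by amalgamating $\Delta_t\times\langle r_t\rangle$ along $\Delta_t$, for one corner triangle $t$ in each $\Gamma$-orbit. Let $Z\cong\Z^2$ act on the Bass--Serre tree.

If $Z$ fixes a vertex, then it is conjugate into $G'$, because $\Delta_t\times\langle r_t\rangle$ contains no $\Z^2$. Lemma \ref{stepone} then applies. Otherwise $Z$ acts on a line by translations, and some element of infinite order fixes this line pointwise. This element fixes two different edges at a vertex whose stabilizer is conjugate to $G'$, contrary to Lemma \ref{malnormal}.
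\end{proof}

\begin{corollary}\label{hyperbolic}
Suppose that $P/\Gamma$ is the union of a compact set and finitely many (possibly no) torus cusps, and that each $\Z^2\subset\Gamma$ is conjugate into the group of one of them. Then every finite manifold cover $X$ of $\Omega/G$ is diffeomorphic to a finite volume hyperbolic manifold, which is determined by $\pi_1X$.
\end{corollary}

\begin{proof}
The manifold $X$ is covered by $\R^3$ and is the interior of a compact manifold with empty or toral boundary. By Proposition \ref{atoroidal}, each $\Z^2\subset\pi_1X$ is peripheral. The group $\pi_1X$ is not virtually abelian, since $G$ contains $\Delta_t$. The result follows from the hyperbolization theorem (see \cite{Kap,AFW}) and Mostow--Prasad rigidity.
\end{proof}

\section{Applications}\label{applications}

\subsection{Closing up a convex boundary}

\begin{proof}[Proof of Theorem \ref{embed}]
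Write $Y=C/\Gamma$. We may assume that $U$ is an open, relatively compact, proper subset of $Y$. Let $\tilde U\subset C$ be its preimage. By strict convexity, a supporting plane at $z\in\partial C$ meets $C$ only at $z$. As in Section \ref{polyhedra}, there is a functional $\ell$ with $\ell(z)<0$ whose cap is compact and lies in $\tilde U$. Finitely many $\Gamma$-orbits of the sets $\{\ell<0\}$ cover $\partial C$. Removing them from $C$ leaves a polyhedron, whose facets are compact because they lie in the caps. Truncating its vertices gives a simple polyhedral pair $(P_0,\Gamma)$ with $C\setminus\tilde U\subset\intr P_0$.

Apply Theorem \ref{mirrorthm} with $N=\tilde U$, and take $\chi$ trivial. Let $X=X_\chi$ if $Y$ is non-orientable, and let $X=\Omega/(H_\chi\cap\SL(4,\R))$ if $Y$ is orientable. In both cases $\pi_1X$ contains $\Gamma$. The embedding and (1) follow from Section \ref{reflection}. For (2), the manifold $X$ is hyperbolic by Corollary \ref{hyperbolic}. So $\pi_1X$ is word hyperbolic, and $\Omega$ is strictly convex by a theorem of Benoist \cite{Ben1}.

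For (3), let $\rho$ be a representation of $\Gamma$ close to the inclusion. Keep $\ell_F$, $x_F$, $\ell_V$ and $\beta,\beta'$ fixed for one face in each orbit, and extend them $\rho$-equivariantly. The remaining data in Sections \ref{FV}--\ref{corners} are found, for one facet in each orbit, from nonsingular linear systems and from the equation $f(s)=-2$, whose root is simple. Only finitely many elements of $\Gamma$ are involved. So these data can be continued, and they vary continuously with $\rho$.

Conditions (3) and (4) of Theorem \ref{mirrorthm} still hold, so the new reflections satisfy the relations of $W$. Hence $\rho$ extends to a representation of $G=W\rtimes\Gamma$ close to the inclusion. Since $X$ is closed, Koszul's openness theorem \cite{Kos} shows that its restriction to $\pi_1X$ is the holonomy of a convex projective structure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cc}]
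By \cite{DGK}, such a group acts properly and cocompactly on a properly convex set whose non-ideal boundary is strictly convex. It acts freely because it is torsion-free. The quotient is either closed already or satisfies the hypotheses of Theorem \ref{embed}.
\end{proof}

\subsection{Connected sums}
To prescribe several ends at once we need to combine polyhedral pairs.

\begin{lemma}\label{sum}
Let $(P^1,\Gamma^1)$ and $(P^2,\Gamma^2)$ be simple polyhedral pairs. There is a simple polyhedral pair $(P,\Gamma)$, with $\Gamma\cong\Gamma^1*\Gamma^2$, such that $P/\Gamma$ is the union of a compact set and disjoint projective copies of the complements of arbitrarily small neighborhoods of $\partial P^j/\Gamma^j$ in $P^j/\Gamma^j$, for $j=1,2$. Its combinatorial type can be chosen to depend only on those of the given pairs.
\end{lemma}

\begin{proof}
Choose a vertex $v^j$ of $P^j$ and truncate its orbit, to get a polyhedron $Q^j$. Let $\delta^j$ be the triangle that cuts off $v^j$. The cap that is removed is the tetrahedron $\tau^j$ spanned by $\delta^j$ and $v^j$. The rest of $P^j$ lies in the tetrahedron $\sigma^j$ spanned by $\delta^j$ and $-v^j$.

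After moving each pair by a linear map we may assume that
\[
\delta^1=\delta^2=\R_{\geq0}^3\times\{0\},\qquad v^1=(0,0,0,-1),\qquad v^2=(-1,-1,-1,1),
\]
with the vertices of $\delta^1$ and $\delta^2$ matched in any chosen way. Then $\sigma^2\subset\tau^1$ and $\sigma^1\subset\tau^2$. Moreover $\sigma^1\cup\sigma^2$ is a convex bipyramid, with dihedral angles less than $\pi$ along the sides of $\delta^1$.

Let $\Gamma^1*\Gamma^2$ act through its factors, and let $Q$ be the union of the translates of $Q^1$ and $Q^2$. They are arranged along the Bass--Serre tree. By induction on distance in the tree, all the translates beyond $\delta^1$, as seen from $Q^1$, lie in $\sigma^2\cap P^2\subset\tau^1$, and symmetrically for $Q^2$. Consequently the translates have disjoint interiors, each point of $Q$ has a neighborhood that meets at most two of them, and $Q\subset P^1$.

The union of the translates in a finite subtree is convex, again by induction. Indeed, if two convex sets lie in $\sigma^1$ and $\sigma^2$ and both contain $\delta^1$, then a segment from one to the other passes through $\delta^1$. So $Q$ is a polyhedron. It is the universal cover of $Q^1/\Gamma^1$ and $Q^2/\Gamma^2$ glued along the triangle, and its facets are the remaining facets of the translates. Truncate all vertices of $Q$ to get $P$.
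\end{proof}

\subsection{Realizing every cusp}
The key point is that all torus cusps admit polyhedra of one combinatorial type. Let $\mathcal T$ be the type given by the tiling of the plane by squares and octagons, obtained by truncating the vertices of the standard square tiling, together with the action of $\Z^2$.

\begin{lemma}\label{cusppoly}
Let $B$ and $T$ be as in Section \ref{cusps}, and let $\Lambda\subset T$ be any lattice. There is a simple polyhedral pair $(P_0,\Lambda)$ of type $\mathcal T$ such that $P_0$ is closed in $O$ and $\Phi_{s_0}B\subset P_0\subset\Phi_{-s_0}B$ for some $s_0>0$.
\end{lemma}

\begin{proof}
Let $\ell$ be an affine function that is non-negative on $B$ and vanishes on $B$ only at $o\in\partial B$. Put $D(g)=\ell(go)$ for $g\in T$. Since $B$ is closed and convex and $B\cap\{\ell=0\}$ is compact, each set $B\cap\{\ell\leq r\}$ is compact. So $D\colon T\to[0,\infty)$ is proper, and it vanishes only at the identity.

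There is $\kappa>0$ such that $\ell\circ\Phi_s=\ell+\kappa s$ for types 0, 1 and 2, and $\ell\circ\Phi_s=e^s(\ell+\kappa)-\kappa$ for type 3. In each case there is an increasing homeomorphism $\theta$ of $[0,\infty)$ such that $\ell(\Phi_s(go))\geq0$ if and only if $s\geq-\theta(D(g))$. Let
\[
Q=\{z\in O\mid\ell(\mu^{-1}z)\geq0\text{ for all }\mu\in\Lambda\}.
\]
In the coordinates $(g,s)$ this is the region
\[
s\geq-\theta(D_\Lambda(g)),\qquad\text{where }D_\Lambda(g)=\min_{\mu\in\Lambda}D(\mu^{-1}g).
\]
Because $D$ is proper, this is locally a minimum of finitely many functions. Because $\Lambda$ is cocompact, $D_\Lambda$ is bounded. The facet $Q\cap\{\ell=0\}$ lies over the set $\{D=D_\Lambda\}$, which is a compact neighborhood of the identity. So $(Q,\Lambda)$ is a polyhedral pair with one orbit of facets, and $B\subset Q\subset\Phi_{-s_0}B$ for some $s_0$.

The torus $\partial Q/\Lambda$ is divided into one 2-cell, $e$ edges and $v$ vertices, with $v-e+1=0$ and $2e\geq3v$. So $(v,e)$ is $(1,2)$ or $(2,3)$, and the 2-cell is a quadrilateral or a hexagon with opposite sides identified. In the first case truncate the vertex. In the second case all vertices are trivalent, and we bevel one of the three orbits of edges. Contracting this edge turns the second cell structure into the first, so both operations give a pair of type $\mathcal T$. Enlarging $s_0$ if necessary finishes the proof.
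\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_i$ be equivalent to $B_i/\Lambda_i$, where $\Lambda_i$ is a lattice in the translation group $T_i\cong\R^2$. Put $\Lambda_i^+=\frac1{10}\Lambda_i\subset T_i$. Apply Lemma \ref{cusppoly} to each $\Lambda_i^+$, and fix an isomorphism of the resulting pair with $\mathcal T$. This identifies $\Lambda_i^+$ with $\Z^2$.

Applying Lemma \ref{sum} $k-1$ times gives a simple polyhedral pair $(P_0,\Gamma)$ with
\[
\Gamma=\Lambda_1^+*\dots*\Lambda_k^+.
\]
Its combinatorial type depends only on $k$, and $P_0/\Gamma$ is the union of a compact set and $k$ cusps equivalent to the $B_i/\Lambda_i^+$. Apply Theorem \ref{mirrorthm}, with $N/\Gamma$ relatively compact. Then $P/\Gamma$ has the same ends.

Let $\chi\colon\Gamma\to(\Z/10)^2$ be reduction modulo 10 on each free factor. It maps $\Lambda_i^+$ onto $A$ with kernel $\Lambda_i$. By Section \ref{reflection}, the properly convex manifold $X_\chi$ has exactly $k$ ends, and its $i$th end is $C_i$.

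Every $\Z^2$ in $\Gamma$ is conjugate into a free factor, so $X_\chi$ is diffeomorphic to a finite volume hyperbolic manifold by Corollary \ref{hyperbolic}. The group $H_\chi$ and its ordered list of peripheral subgroups depend only on $k$. By Mostow--Prasad rigidity, the same is true of this hyperbolic manifold and the ordering of its cusps. We call it $M_k$.
\end{proof}

\subsection{Realizing every surface}

\begin{proof}[Proof of Theorem \ref{surfaces}]
Let $S$ be a closed orientable properly convex surface of genus $g$. Its holonomy group $\Gamma_S\subset\SL(3,\R)$ preserves an open properly convex cone $\mathcal C\subset\R^3$. Let $\Gamma_S$ act on $\R^3\times\R$, trivially on the second factor. Choose a functional $\phi$ that is positive on $\overline{\mathcal C}\setminus\{0\}$, and put
\[
Q=\{(z,t)\in\mathcal C\times\R\mid |t|\leq\phi(\gamma z)\text{ for all }\gamma\in\Gamma_S\}.
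\]

A level set of the characteristic function of $\mathcal C$ is closed in $\R^3$, meets each ray of $\mathcal C$ once, and is preserved by $\Gamma_S$, which acts on it properly and cocompactly. The function $\phi$ is proper on this level set. As in Lemma \ref{cusppoly}, it follows that $\min_\gamma\phi(\gamma z)$ is positive and is locally a finite minimum, and that the region where it equals $\phi(z)$ is compact in the projective sphere. The functionals $\phi\circ\gamma$ are distinct, because $\Gamma_S$ acts freely on the interior of the dual cone. So $(Q,\Gamma_S)$ is a polyhedral pair with $Q/\Gamma_S\cong S\times[-1,1]$, and it contains $S$ as the totally geodesic surface $\{t=0\}$.

The two boundary surfaces carry the same cell structure. It has one 2-cell and all valences at least 3, so it has at most $6g-3$ edges. Hence only finitely many combinatorial types arise as $S$ varies. This remains true after we truncate the vertices to make the pairs simple.

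Choose one pair of each type that arises, and combine them all using Lemma \ref{sum}. Given any $S$, replace the summand of the appropriate type by the pair built from $S$. This does not change the combinatorial type of the sum $(P_0,\Gamma)$. Now apply Theorem \ref{mirrorthm} with $N$ small, and take $\chi$ trivial. The manifold $\Omega/(H_\chi\cap\SL(4,\R))$ is closed and orientable, and it contains $S$ as an embedded totally geodesic surface. Its fundamental group does not depend on $S$. The group $\Gamma$ is a free product of surface groups, so it contains no $\Z^2$, and Corollary \ref{hyperbolic} completes the proof.
\end{proof}

\subsection{Orientability}
We close by explaining why $M_1$ is non-orientable. The argument is a form of the familiar isotropy of the boundary restriction map; compare \cite{CCGLS}.

\begin{proposition}\label{obstruction}
Let $C$ be a type 3 torus cusp whose group is generated by $\mu=\diag(p_1,p_2,p_3,1)$ and $\lambda=\diag(q_1,q_2,q_3,1)$. If the six numbers $p_a,q_a$ are algebraically independent over $\Q$, then $C$ is not the only end of an orientable properly convex 3-manifold of finite type without boundary.
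\end{proposition}

\begin{proof}
Suppose that $M$ is such a manifold. Conjugate its holonomy $\rho\colon\pi_1M\to\SL(4,\R)$ so that the peripheral subgroup is generated by the rescalings of $\mu$ and $\lambda$. Choose derivations $\partial_1,\partial_2$ of the field $\R$ such that $\partial_1p_1=p_1$ and $\partial_2q_1=q_1$, and such that each kills the other five numbers. The maps
\[
u_i(\gamma)=\partial_i(\rho(\gamma))\,\rho(\gamma)^{-1}
\]
are cocycles with values in $\mathfrak{sl}(4,\R)$, twisted by the adjoint action. Pairing them by the trace form gives a class $u_1\cup u_2\in H^2(M;\R)$. It vanishes on the cusp torus, which bounds in $M$.

On the other hand, let $J=\frac14\diag(3,-1,-1,-1)$. Then $u_1(\mu)=u_2(\lambda)=J$ and $u_1(\lambda)=u_2(\mu)=0$, and the peripheral subgroup centralizes $J$. So the class evaluates on the torus to $\pm\tr(J^2)=\pm\frac34$, a contradiction.
\end{proof}

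\end{document}
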